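# The equational theory of higher-order differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all equations between simply typed programs built from forward and reverse derivatives. Two such programs are indistinguishable by smooth computations over the reals exactly when they are equal in every model of classical differential linear logic whose two multiplicative units coincide. This equivalence is decidable. Completeness theorems follow for the differential λ-calculus, for differential linear logic, and for reverse derivative categories. The seven axioms of reverse derivative categories turn out to be incomplete. One further law completes them, and it holds precisely when the category embeds fully in a model of classical differential linear logic.

## 1. Introduction

Cockett et al. [1] axiomatized the reverse derivative $Rf(a,b)=J_f(a)^{T}b$ by seven laws, RD.1–7. The resulting structures are *Cartesian reverse differential categories* (CRDCs). Each has a forward derivative $D$, making it a *Cartesian differential category* (CDC). The main example is $\mathsf{Smooth}$, the category of smooth maps between the spaces $\mathbb R^n$.

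Their aim was a semantics of differentiable programming. This raises two questions. Are these all the laws of differentiation? What are the laws when programs take functions as arguments?

### Previous results

- Plotkin [2] asked whether the categorical axioms are complete. He proved completeness and decidability for an allied theory, first-order partial differentiation of scalar expressions.
- Biggin and Lemay [3] introduced the *stable rule*
$$\mathsf r_a\big(Df(a,v)\big)\cdot b=\mathsf r_a\big(Rf(a,b)\big)\cdot v,\tag{S}$$
where $\mathsf r_a$ is the partial reverse derivative in $a$. They left open whether it follows from RD.1–7.
- Garner and Lemay [4] embedded every small CDC fully in a model of intuitionistic differential linear logic. Cruttwell et al. [5] proposed self-dual compact closed models as the reverse counterpart, and left a reverse embedding theorem for future work. The lack of function spaces for CRDCs is also noted in [6].
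- Higher-order reverse differentiation has been explained by linear negation and proved correct [7–9]. These works do not determine which equations hold.
- Completeness is known for the simply typed λ-calculus in sets [10], and for traced and dagger compact categories in finite-dimensional spaces [11]. The relational model is injective for multiplicative exponential linear logic [12], and fully abstract for a resource calculus with tests [13].

I know of no earlier completeness theorem for higher-order differentiation over the reals.

### New results

Fix a commutative rig $k$ of coefficients. All structures are $k$-linear in the sense of [3, 4]; the definitions in [1] are the case $k=\mathbb N$.

A **model** is a symmetric monoidal closed $k$-linear category with finite biproducts and a monoidal differential modality $!$. It is **classical** if it is $*$-autonomous. It is **isomix** if it is classical and its dualizing object $\bot$ is the tensor unit $I$.

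Section 4 defines a language $\Lambda$. It is the simply typed differential λ-calculus [14] with scalars, vector types of unspecified dimension, dot products and gradients. Two terms are **observationally equivalent** if, for every choice of dimensions, exchanging them never changes the real number computed by a program with smooth primitives.

**Theorem A (full abstraction).** Let $k\subseteq\mathbb R$. Each term of $\Lambda$ has a finite combinatorial invariant, its *net*. For terms $s,t$ of the same type, the following are equivalent.

1. $s$ and $t$ are observationally equivalent.
2. $s=t$ in every isomix model.
3. In some nonzero $\mathbb R$-linear isomix model, $s=t$ whenever the vector types are interpreted as finite powers of $I$.
4. $s$ and $t$ have the same net.

For $k=\mathbb N,\mathbb Z,\mathbb Q$ these conditions are decidable.

A **Euclidean object** of a classical model is an object $A$ with a symmetric form $A\otimes A\to\bot$ inducing an isomorphism $A\cong A^*$. Euclidean objects and coKleisli maps form a CRDC, in which $Rf$ is the linear negation of $Df$ (Lemma 2).

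**Theorem B (embedding).** For any $k$ and any small CRDC $\mathbb X$, the following are equivalent.

1. $\mathbb X$ satisfies (S).
2. $\mathbb X$ embeds faithfully in the Euclidean objects of an isomix model.
3. $\mathbb X$ embeds fully and faithfully in the Euclidean objects of a classical model.

Embeddings are required to preserve finite products, linear combinations and $R$.

**Corollary C (completeness).** Let $k\subseteq\mathbb R$.

1. An equation between CRDC expressions holds under every interpretation in $\mathsf{Smooth}$ if and only if it follows from RD.1–7 and (S).
2. Two terms of the simply typed differential λ-calculus are equal in all differential λ-categories if and only if they are equal in convenient vector spaces, for all finite-dimensional base types.
3. Two morphisms built from the structure of an isomix model, including promotion, are equal in all isomix models if and only if they are equal in any one nonzero $\mathbb R$-linear isomix model, with atoms ranging over finite powers of $I$.

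All three theories are decidable for $k=\mathbb N,\mathbb Z,\mathbb Q$.

**Theorem D (sharpness).**

1. (S) does not follow from RD.1–7.
2. $\mathsf{Smooth}$ has no full embedding in a CRDC whose forward structure is a differential λ-category. In particular, it has none in the coKleisli category of a monoidal reverse differential category [5] with Seely isomorphisms.

Thus function spaces in Theorem B(3) cannot all be required to be Euclidean. The results concern total programs; recursion and conditionals are not treated.

## 2. Background

We write maps as terms in variables, and $\partial_xt\cdot v$ for the partial derivative of $t$ in direction $v$. A term is *linear in $x$* if $\partial_xt\cdot v=t[v/x]$. Equivalently, it equals its *linearization* $(\partial_xt\cdot v)[0/x,x/v]$. We use four published facts.

**(F1)** [1, Theorem 42; 3]. A CRDC is the same thing as a CDC with a *transposition*. This sends each map $g(c,a)$ linear in $a$ to a map $g^\dagger(c,b)$ linear in $b$. It is a $k$-linear involution, reverses composition, commutes with substitution for $c$, and exchanges projections with injections. One has $Rf=(Df)^\dagger$. Hence $\mathsf r_xt\cdot b$ is the transpose of $v\mapsto\partial_xt\cdot v$, applied to $b$.

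**(F2)** [15]. The coKleisli category of a model is a *differential λ-category*: a Cartesian closed CDC in which abstraction commutes with linear combinations and derivatives. Its linear maps are the morphisms of the model. It has maps $\delta:A\to{!A}$ and bilinear maps $\otimes:A\times B\to A\otimes B$ with these properties:

- Every $f(c,a)$ equals $\bar f(c,\delta a)$ for a unique $\bar f(c,u)$ linear in $u$.
- Every $f(c,a,b)$ bilinear in $a,b$ equals $\bar f(c,a\otimes b)$ for a unique $\bar f(c,u)$ linear in $u$.

Conversely, suppose a CDC has such universal maps. Then its linear maps form a symmetric monoidal category with biproducts and a monoidal differential modality, whose coKleisli category is the given CDC. The structure maps are the evident linear extensions. For example, contraction sends $\delta a$ to $\delta a\otimes\delta a$, and the deriving map sends $\delta a\otimes v$ to $D\delta(a,v)$.

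The converse in [15] also requires $\bar f$ to be linear in each context variable in which $f$ is linear. This is automatic, since the linearization of $\bar f$ in that variable is another extension of $f$.

From now on, a *map* of a model means a coKleisli map.

**(F3)** [4]. Every small CDC embeds fully in the maps of a model. That model is a category of differential presheaves and has pointwise equalizers.

**(F4)** [16]. Convenient vector spaces form an $\mathbb R$-linear model $\mathsf{Con}$ whose maps are the smooth maps. It has equalizers and contains $\mathsf{Smooth}$ fully.

## 3. The embedding theorem

**Lemma 1.** In a CRDC satisfying (S), both sides of (S) equal $\partial_a(Rf(a,b))\cdot v$.

*Proof.* Let $g(c,x)$ be linear in $x$. Apply (S) to $g$ with direction $(0,x)$, and take the $c$-component:
$$\mathsf r_c\big(g(c,x)\big)\cdot b=\mathsf r_c\big(g^\dagger(c,b)\big)\cdot x.\tag{1}$$
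Put
$$T(v,w)=\partial_a(Df(a,v))\cdot w,\qquad H(v)=\partial_a(Rf(a,b))\cdot v.$$
Let $U(v,b)$ be the left side of (S). Then $U(v,-)$ is the transpose of $T(v,-)$, and (S) says that $U(-,b)=H^\dagger$.

Apply (1) to $T$, with $c=(a,v)$ and $x=w$, and take the $v$-component:
$$\mathsf r_v\big(T(v,w)\big)\cdot b=\mathsf r_v\big(U(v,b)\big)\cdot w.$$
Since $T$ is symmetric and bilinear, the left side is $U(w,b)$. The right side is $H^{\dagger\dagger}(w)=H(w)$. ∎

**Lemma 2.** The Euclidean objects of a classical model form a CRDC satisfying (S).

*Proof.* Give products the orthogonal sum of the forms. The equation $\langle g^\dagger(c,b),a\rangle=\langle b,g(c,a)\rangle$ determines $g^\dagger$ uniquely, and uniqueness gives the properties in (F1). Differentiating $\langle Rf(a,b),v\rangle=\langle b,Df(a,v)\rangle$ in $a$ shows that both sides of (S) pair with $w$ to give $\langle b,T(v,w)\rangle$. ∎

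We next equip Chu's construction [17] with a differential modality. Let $\mathcal V$ be a model with equalizers, and let $Z$ be an object of $\mathcal V$. Define a category $\mathcal C$ as follows.

An object $\mathbf A=(A,A')$ is a pair of objects of $\mathcal V$ with a bilinear pairing $A\times A'\to Z$. A map $\mathbf A\to\mathbf B$ consists of maps $f:A\to B$ and $f^\flat:A\times B'\to A'$, with $f^\flat$ linear in its second variable, such that
$$\langle Df(a,v),\beta\rangle=\langle v,f^\flat(a,\beta)\rangle.\tag{2}$$
Composition is given by $(gf)^\flat(a,\gamma)=f^\flat(a,g^\flat(fa,\gamma))$.

**Proposition 3.** $\mathcal C$ is the category of maps of a classical model $\mathrm{Chu}(\mathcal V,Z)$. This model is isomix when $Z=I$.

*Proof.* **Derivatives.** Linear combinations are componentwise. The product of $\mathbf A$ and $\mathbf B$ is $(A\times B,A'\times B')$ with the sum of the pairings. Define the derivative of $(f,f^\flat)$ to be $Df$ together with
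$$(Df)^\flat((a,v),\beta)=\big(\partial_af^\flat(a,\beta)\cdot v,\ f^\flat(a,\beta)\big).\tag{3}$$
Condition (2) for this pair follows by differentiating (2) and using symmetry of second derivatives.

To verify the CDC axioms, define for each object $Y$ of $\mathcal V$
$$\Phi_Y\mathbf A=A\times(A'\multimap Y),\qquad \Phi_Y(f)(a,\xi)=\big(fa,\ \xi\circ f^\flat(a,-)\big).$$
This functor preserves linear combinations, and preserves products up to the evident linear isomorphism. The derivative of $\Phi_Y(f)$ at $(a,\xi)$ in direction $(v,\eta)$ is
$$\big(Df(a,v),\ \xi\circ(\partial_af^\flat(a,-)\cdot v)+\eta\circ f^\flat(a,-)\big),$$
which is $\Phi_Y(Df)$ by (3). The functors $\Phi_Y$ are jointly faithful: take $Y=A'$ and $\xi=\mathrm{id}$. So $\mathcal C$ inherits the CDC axioms.

**Linearity.** For a map on $\mathbf A_1\times\dots\times\mathbf A_n$, write $f^\flat=(f_1,\dots,f_n)$. By (3), linearization in $\mathbf A_i$ linearizes $f$ and each $f_j$ with $j\ne i$, and replaces $f_i$ by $f_i[0/a_i]$. Therefore:

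> **(L)** The map is linear in $\mathbf A_i$ if and only if $f$ and the $f_j$ with $j\neq i$ are linear in $a_i$, and $f_i$ is independent of $a_i$.

**Duality.** Put $\bot=(Z,I)$ and $\mathbf B^*=(B',B)$. Call maps into $\bot$ *forms*. A form on a product is a tuple $(h;h_1,\dots,h_n)$, where $h$ takes values in $Z$ and
$$\partial_{a_i}h\cdot v=\langle v,h_i\rangle.$$
There is a bilinear form $\mathbf e=(\langle b,\beta\rangle;\beta,b)$ on $\mathbf B\times\mathbf B^*$. Composing it with $(f,f^\flat):\mathbf\Gamma\to\mathbf B$ gives
$$\big(\langle fc,\beta\rangle;\ f^\flat(c,\beta),\ fc\big).$$
By (L), this is a bijection from maps $\mathbf\Gamma\to\mathbf B$ to forms on $\mathbf\Gamma\times\mathbf B^*$ linear in $\mathbf B^*$. It preserves and reflects linearity in factors of $\mathbf\Gamma$. It therefore suffices to verify the universal properties in (F2) for forms, in an arbitrary context.

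**The exponential.** Using an equalizer, let
$$N=\{(h,g)\in(A\Rightarrow Z)\times(A\Rightarrow A'):\ Dh(a,v)=\langle v,g(a)\rangle\}.$$
Put $!\mathbf A=(!A,N)$, with $\langle\delta a,(h,g)\rangle=h(a)$, and put $\delta^\flat(a,(h,g))=g(a)$. Then $(\delta,\delta^\flat)$ satisfies (2).

By (L), a form on $\mathbf\Gamma\times{!\mathbf A}$ linear in $!\mathbf A$ is a triple $(H(c,u);H_1(c,u),H_2(c))$, with $H$ and $H_1$ linear in $u$, such that
$$\partial_cH\cdot v=\langle v,H_1\rangle,\qquad H(c,u)=\langle u,H_2(c)\rangle.$$
Both equations can be tested at $u=\delta a$. Hence a form $(h;h_1,h_2)$ on $\mathbf\Gamma\times\mathbf A$ has exactly one such extension, namely
$$H=\bar h,\qquad H_1=\bar h_1,\qquad H_2(c)=(h(c,-),h_2(c,-)).$$

**The tensor.** Put $\mathbf A\otimes\mathbf B=(A\otimes B,M)$, where
$$M=\{(l,r)\in(B\multimap A')\times(A\multimap B'):\ \langle a,lb\rangle=\langle b,ra\rangle\}.$$
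The pairing is $\langle a\otimes b,(l,r)\rangle=\langle a,lb\rangle$, and $\otimes^\flat((a,b),(l,r))=(lb,ra)$.

By (L), a form on $\mathbf\Gamma\times\mathbf A\times\mathbf B$ bilinear in $\mathbf A,\mathbf B$ has the shape $(h;h_0,h_1(c,b),h_2(c,a))$. Here $h,h_0$ are bilinear, $h_1,h_2$ are linear in their second variables, and $h=\langle a,h_1\rangle=\langle b,h_2\rangle$. Its unique extension is $(\bar h;\bar h_0,(h_1(c,-),h_2(c,-)))$.

Now (F2) applies. By (L), the linear maps are the usual morphisms of Chu spaces, and the tensor above is Chu's tensor. This category is $*$-autonomous, with dualizing object $(Z,I)$ and unit $(I,Z)$ [17]. ∎

**Lemma 4.** Let $\mathbb X$ be a CRDC satisfying (S), contained as a CDC in the maps of $\mathcal V$. Suppose its objects carry symmetric bilinear pairings into $Z$, with products carrying the orthogonal sum, such that
$$\langle Df(a,v),b\rangle=\langle v,Rf(a,b)\rangle.\tag{4}$$
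Then $FA=(A,A)$ and $Ff=(f,Rf)$ define a faithful embedding of $\mathbb X$ in the Euclidean objects of $\mathrm{Chu}(\mathcal V,Z)$.

*Proof.* The form $\mathbf e$ makes $FA$ Euclidean. By RD.1 and RD.3–5, $F$ is a functor preserving products and linear combinations. It is plainly faithful. Lemma 1 gives
$$R[Df]((a,v),b)=\big(\partial_aRf(a,b)\cdot v,\ Rf(a,b)\big),$$
so $F$ preserves $D$ by (3).

It remains to compare the forms $\mathbf e(F(Rf)(a,b),v)$ and $\mathbf e(b,F(Df)(a,v))$. Their values in $Z$ agree by (4). Both have $b$-component $Df(a,v)$ and $v$-component $Rf(a,b)$. Their $a$-components are the two sides of (S). So $F$ preserves $R$. ∎

**Proof of Theorem B.** By Lemma 2, each of (2) and (3) implies (1).

Assume (1). Embed $\mathbb X$ by (F3), and apply Lemma 4 with $Z=I$ and all pairings zero. This gives a faithful embedding $F$ in an isomix model, proving (2).

For fullness we repeat the construction. Let $\mathbb X^+$ have as objects the pairs $(A,n)$, with $A$ in $\mathbb X$ and $n\in\mathbb N$. Its maps $(A,n)\to(B,m)$ are the maps $FA\times\bot^n\to FB\times\bot^m$ of the form
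$$(a,s)\mapsto\big(Ff(a),\ \omega(a)+Ms\big).$$
Here $f$ is in $\mathbb X$, $\omega$ is any map, and $M$ is a matrix over $k$. These maps are closed under composition, tupling, linear combinations and $D$. So $\mathbb X^+$ is a small CDC containing $\mathbb X$ fully. It also contains the Euclidean forms of the objects $FA$.

Embed $\mathbb X^+$ fully by (F3). Apply Lemma 4 with $Z$ the image of $\bot$, and with these forms as pairings. Let $(f,f^\flat):(A,A)\to(B,B)$ be any map of the resulting model. Both components lie in $\mathbb X$ by fullness. Equations (2) and (4) give $\langle v,f^\flat(a,b)\rangle=\langle v,Rf(a,b)\rangle$. Since $FA$ is Euclidean and $F$ is faithful, $f^\flat=Rf$. This proves (3). ∎

## 4. The language and its nets

The *base types* of $\Lambda$ are a scalar type $\mathsf K$ and a set of *vector types* with an involution $\iota\mapsto\bar\iota$. Fixed points are allowed, and we put $\bar{\mathsf K}=\mathsf K$. Types are generated by $\Rightarrow$. We use finite products when convenient, since currying eliminates them.

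Terms are built from variables by abstraction, application, $k$-linear combinations, and the derivative $D$ at every type. There are constants
$$1:\mathsf K,\qquad \langle-,-\rangle:\gamma\Rightarrow\bar\gamma\Rightarrow\mathsf K,\qquad \nabla:(\bar\iota\Rightarrow\mathsf K)\Rightarrow\iota$$
for base types $\gamma$ and vector types $\iota$.

An interpretation in a model sends $\mathsf K$ to $I$, with its unit and multiplication. It sends $\iota$ and $\bar\iota$ to objects with a pairing that identifies each with the dual of the other, subject to $\langle a,b\rangle=\langle b,a\rangle$. The constant $\nabla$ is the gradient at zero:
$$\langle\nabla h,v\rangle=Dh(0,v).$$
Reverse derivatives are definable by $Rf(a,b)=\nabla(\lambda v.\langle f(a+v),b\rangle)$.

To form a *program*, choose dimensions for the vector types and add constants for all smooth maps between finite products of base types. A program is a closed term of type $\mathsf K$. Its value is its denotation in $\mathsf{Con}$, using the standard dot products.

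### Normal terms

A **normal term** is $\lambda\vec y.\sum_rc_re_r$, where $c_r\in k$ and the $e_r$ are **simple terms** of base type:
$$e::=x(t_1,\dots,t_m)[\lambda\vec y_1.e_1,\dots,\lambda\vec y_n.e_n]\ \mid\ 1\ \mid\ \langle e,e'\rangle\ \mid\ \nabla z.e.$$

In the first clause, $x$ is a variable taking $m\ge0$ arguments. The normal terms $t_i$ are called **points**. Each **direction** $\lambda\vec y_j.e_j$ is marked with an argument position $i_j$. The term denotes the $n$-th mixed partial derivative of $x$ at $\vec t$ in these directions.

In the last clause, $\nabla z.e$ means $\nabla(\lambda z.e)$. The vector variable $z$ must occur exactly once in $e$, and not inside a point.

**Lemma 5.** Every term can be effectively transformed into a normal term with the same denotation under every interpretation. For terms without constants, the transformation is valid in every differential λ-category.

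*Proof.* First treat the constants as variables, and use only the first clause of the grammar. These are η-long versions of the normal forms of [14].

They are closed under $\partial_x(-)\cdot x'$, where $x'$ is a fresh variable. By the chain and product rules, each summand either replaces a head $x$ by $x'$, differentiates a direction, or appends the derivative of a point as a new direction. Sums in directions expand by multilinearity.

They are also closed under substitution $t[s/x]$, by induction first on the type of $x$ and then on $t$. The only nontrivial case has head $x$, with $s=\lambda\vec y.s_0$. Substitute in the points and directions by the inner induction. Differentiate $s_0$ with respect to $y_{i_1},\dots,y_{i_n}$ in fresh directions $y'_1,\dots,y'_n$. Then substitute the points for $\vec y$ and the directions for $\vec y\,'$. All these variables have smaller types than $x$.

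Variables have η-long expansions, and application and $D$ reduce to the two operations just treated. So every term has such a form.

Now restore the constants, working from the inside out. Since the pairing is bilinear and $\nabla$ is linear, their derivatives are zero or instances of the same constants. It remains to treat $\nabla(\lambda z.s)$ with $s$ normal. We have
$$\nabla(\lambda z.s)=\nabla\big(\lambda z'.(\partial_zs\cdot z')[0/z]\big).$$
The differentiation rules extend to the full grammar, and each resulting summand contains $z'$ exactly once, outside points. Substituting $0$ for $z$ deletes the summands containing $z$ outside points and acts recursively on points. Expanding by linearity gives a normal term. ∎

### Nets

The **net** of a simple term is the following finite graph.

Its vertices are the subterms of the first kind that lie outside points, except occurrences of variables bound by $\nabla$. A vertex is labelled by its head and, recursively, by the nets of its points. It has an *output port*, numbered $0$, and one *input port* for each direction. Input port $j$ records $i_j$, binds $\vec y_j$, and has the base type of $e_j$.

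Scalar ports carry no wires. Vector ports are matched by **wires**, except that a term of vector type has one unmatched port, its **root**. Wires are formed recursively, wherever the types involved are vector types:

- In the first clause, wire input port $j$ to the root of $e_j$. The output port is the root.
- In $\langle e,e'\rangle$, wire the two roots together.
- In $\nabla z.e$, delete the vertex $z$. The port that was wired to it becomes the root.

Nets are taken up to isomorphism, including renaming bound variables and permuting input ports. The net of $\lambda\vec y.\sum c_re_r$ is the corresponding formal linear combination, with $\vec y$ bound. The net of an arbitrary term is that of the normal term supplied by Lemma 5.

Nets forget the nesting of binders. For example,
$$F(0)[\lambda x.\,G(0)[\lambda y.\,h(x,y)]]\quad\text{and}\quad G(0)[\lambda y.\,F(0)[\lambda x.\,h(x,y)]]$$
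have the same net when $F$, $G$ and $h$ are scalar-valued. Their equality is Fubini's theorem for distributions.

## 5. Equal nets give equal maps

The following argument is in the spirit of splitting arguments for proof nets with the mix rule [18].

**Proposition 6.** Normal terms with the same net are equal in every isomix model.

*Proof.* Induct on the nesting depth of points. Inside each point, the induction hypothesis lets us collect summands with the same net and delete those with coefficient zero. It also lets us take corresponding points of the two terms to be identical. It suffices to compare simple terms. By pairing with a fresh variable, we may assume they have scalar type.

Write $S\approx S'$ for a rewriting that preserves both the net and the denotation. Call a vertex **proper** unless it is a variable of vector type. **Link** each input port to every vertex whose label contains a variable bound at that port. Connectedness will refer to wires and links together.

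Let $\nu$ be a proper vertex with head $x$ and points $\vec t$. A term **centred at $\nu$** has the form
$$\nu\{S_0,\dots,S_n\}=\big\langle x(\vec t)[\lambda\vec y_1.\nabla w_1.S_1,\dots,\lambda\vec y_n.\nabla w_n.S_n],\ \nabla w_0.S_0\big\rangle,$$
where $\nabla w_j$ is omitted at scalar ports. Call $\vec y_j,w_j$ the *variables of port $j$*. We use two rewriting rules.

**Moving factors.** A scalar factor of $S_j$ containing no variable of port $j$ can be moved outside the braces, and conversely. This follows from multilinearity.

**Exchange.** Let $J=\mu\{\dots,-,\dots\}$ and $J'=\nu\{\dots,-,\dots\}$ each have one hole. Suppose neither contains a variable of the port at the other's hole. Then
$$J(J'(S))\approx J'(J(S)).$$

The nets clearly agree. For the denotations, $J$ is a linear functional on the scalar functions of $(\vec y,w)$ that are linear in $w$. These functions form $P^*$, where $P={!Y}\otimes W$ and $Y,W$ are the types of $\vec y,w$. (Take $W=I$ at a scalar port.) Since $P\cong P^{**}$, the functional $J$ is evaluation at some $u:P$, depending on the remaining free variables. Similarly, $J'$ is evaluation at some $u':P'$. By (F2), $S$ extends uniquely to a bilinear map $B$ on $P\times P'$. Both sides equal $B(u,u')$.

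**Step 1.** *Every scalar simple term rewrites to a product of connected terms. Each factor is centred or is a pairing of two vector variables.*

Induct on the number of proper vertices, and then on the size of the term. The cases of $1$ and of scalar multiplication are immediate. A pairing $\langle\nabla z.S,e\rangle$, in either order, rewrites to the smaller term $S[e/z]$.

Any remaining term is a pairing of vector variables, or can be centred using $e\approx\nabla w.\langle e,w\rangle$ and $S\approx\langle S,1\rangle$. In the centred case, factor each $S_j$ by induction. Move out the factors containing no variable of port $j$. What remains is connected.

**Step 2.** Call a proper vertex $\nu$ **splitting** if both of these conditions hold:

- No port is linked to $\nu$.
- No component of the graph with $\nu$ removed is attached to two different ports of $\nu$.

The centre of a centred term is splitting. We prove the converse: *a scalar simple term can be centred at any splitting vertex $\nu$.*

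Induct on the number of proper vertices. By Step 1 we may assume that the term is connected and centred, say $S=\mu\{T_0,\dots,T_m\}$; other factors can be moved into port $0$ afterwards. Suppose $\nu\ne\mu$, and let $\nu$ lie in $T_j$.

The graph of $T_j$ maps into that of $S$, sending the vertex $w_j$, if present, to $\mu$. Hence $\nu$ is splitting in $T_j$. By induction,
$$T_j\approx\nu\{S_0,\dots,S_n\}.$$

After $\nu$ is removed from $S$, the component of $\mu$ is attached to exactly one port $l$ of $\nu$. For $i\neq l$, factor $S_i$ by Step 1. A factor containing a variable of port $j$ of $\mu$ lies in the component of $\mu$. It therefore contains no variable of port $i$ of $\nu$, and can be moved into $S_l$.

The label of $\nu$ contains no variable of port $j$ of $\mu$ either, since $\nu$ is splitting. The variables of port $l$ of $\nu$ are bound inside $T_j$. So exchange applies, and makes $\nu$ the centre.

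**Step 3.** *Scalar simple terms with the same net are equal.*

Induct on the number of proper vertices. By Step 1, assume both terms are connected. If there is no proper vertex, they are the same pairing up to symmetry.

Otherwise, centre the first term by Step 1. Its centre is splitting, so Step 2 centres the second term at the corresponding vertex. Mixed derivatives are symmetric, so we may order the ports alike.

In a connected centred term, $S_j$ consists exactly of the components attached to port $j$, together with the vertex $w_j$ if present. The corresponding terms $S_j$ therefore have the same net. They have fewer proper vertices, so they are equal by induction. ∎

## 6. Polynomials separate different nets

In any $\mathbb R$-linear model, real polynomials define maps between powers of $I$, with their usual derivatives. Give these powers the standard dot product.

**Proposition 7.** Let $k\subseteq\mathbb R$, and let $s,t$ be normal terms with different nets. For sufficiently large $N$, interpret every vector type as $I^N$. Then one can supply closed terms with polynomial primitives for the free variables and arguments of $s,t$ so that they evaluate to different real vectors. This evaluation is valid in every $\mathbb R$-linear model.

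The proof uses generic tensors as in [11] and Hermite interpolation as in [2]. To reach higher types, we let each functional sample its arguments on a finite pool of generic inputs.

*Proof.* Apply $s,t$ to fresh variables, so that they have base type. Let $L$ bound their combined number of symbols, and take $N\ge L$.

**Pools.** Take the types of the variables in $s,t$, and close this finite set under argument types. For each such type $\sigma$, choose a *pool* $Z_\sigma$ of $3L$ variables. The pools contain the free variables of $s,t$ and none of their bound variables.

An *instance* is a subterm of $s$ or $t$ whose free variables have been replaced by pool variables, except those bound by an enclosing $\nabla$. There are finitely many instances.

Let $x$ be a pool variable with argument types $\sigma_1,\dots,\sigma_m$. A *sample coordinate* of $x$ is a triple $q=(i,\vec z,c)$. Here $\vec z$ is a full list of pool arguments for type $\sigma_i$, and $c$ is a coordinate of its result type. Scalars have a single coordinate. Let $Q_x$ be the finite set of sample coordinates.

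**Formal values.** Introduce independent indeterminates
$$\xi(x,\vec p,o,\{q_1,\dots,q_n\}).$$
Here $(x,\vec p)$ is a vertex label whose free variables lie in the pools, $o$ is an output coordinate, and the last entry is a multiset in $Q_x$. Only finitely many of these will be used.

A *colouring* of the net of a simple instance assigns a coordinate to each wire and to the root. It also assigns a pool variable of the right type to each variable bound at a port. After substituting these pool variables in the labels, each vertex determines one indeterminate $\xi$. Their product is the *monomial* of the colouring. If the instance has a free variable $z$ bound by an enclosing $\nabla$, that vertex contributes the appropriate coordinate of $z$ instead.

Let $\Pi(e)_o$ be the sum of the monomials of all colourings with root colour $o$. For scalar terms, sum over all colourings. Extend $\Pi$ linearly. It depends only on the net.

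**Claim.** *Base-type instances with different nets, and with all free variables in the pools, have different formal values.*

It suffices to give each simple net $\mathfrak n$ occurring in the two instances a monomial that none of the other simple nets produces with the same root colour.

Colour the wires and root of $\mathfrak n$ with distinct colours. Assign to its port-bound variables distinct pool variables that are free in neither instance. The sizes of $N$ and the pools permit this.

Suppose a colouring of $\mathfrak n'$, with the same root colour, gives the same monomial. Equality of monomials matches vertices and ports, preserving substituted labels, positions, colours and assigned variables. The root colour occurs on exactly one vector port. Every other colour used occurs on exactly two. So the matching preserves the root and the wires.

The assigned variables are distinct and fresh in both nets. Both substitutions are therefore just renamings of bound variables, and $\mathfrak n\cong\mathfrak n'$. The monomial has a positive integer coefficient in $\Pi(\mathfrak n)$, which proves the claim.

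**Interpolation.** For a label $(x,\vec p)$ of an instance, define its *sample vector* by
$$\Pi(\vec p)=\big(\Pi(p_i\vec z)_c\big)_{(i,\vec z,c)\in Q_x}.$$
Different tuples $\vec p$ have different sample vectors. Indeed, apply two differing points to distinct fresh pool variables and use the claim. The claim also gives $\Pi(s)\ne\Pi(t)$.

These are finitely many polynomial inequations. Choose real values for the $\xi$ that satisfy all of them.

For each $x$, the sample vectors are now distinct points of $\mathbb R^{Q_x}$. By Hermite interpolation, there is a polynomial map $P_x$ with
$$\frac{\partial^n(P_x)_o}{\partial q_1\cdots\partial q_n}\big(\Pi(\vec p)\big)=\xi(x,\vec p,o,\{q_1,\dots,q_n\})\tag{5}$$
for every indeterminate in use. This is the Chinese remainder theorem for powers of distinct maximal ideals.

Interpret the pool variables, by recursion on their types, as
$$\hat x=\lambda h_1\dots h_m.\ P_x\Big(\big((h_i\,\hat{\vec z}\,)_c\big)_{(i,\vec z,c)\in Q_x}\Big).$$
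These are closed terms with polynomial primitives.

**Evaluation.** We show, by induction on the underlying subterm, that each base-type instance evaluates to its formal value.

Consider a term with head $x$. By induction, the samples of its points form the vector $\Pi(\vec p)$. Sampling is linear. So the term evaluates to the derivative tensor (5), contracted with the samples of its directions. Expanding the contraction sums over the colours and pool variables at the input ports, which gives $\Pi$.

Pairing contracts two root coordinates. The operator $\nabla z$ extracts the coefficient of a coordinate of $z$. Both agree with the corresponding operations on nets. The cases of $1$ and linear combinations are immediate.

Thus $s$ and $t$ evaluate to the different real vectors $\Pi(s)$ and $\Pi(t)$. ∎

## 7. Full abstraction and completeness

**Proof of Theorem A.** Lemma 5 and Proposition 6 give (4)⇒(2). Proposition 7 gives (1)⇒(4) and (3)⇒(4). For the latter, note that $\mathbb R\to\mathrm{End}(I)$ is injective in a nonzero $\mathbb R$-linear model.

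By Proposition 3, $\mathrm{Chu}(\mathsf{Con},\mathbb R)$ is a nonzero $\mathbb R$-linear isomix model. So (2)⇒(3).

For (2)⇒(1), it suffices to show that programs have the same value in this model as in $\mathsf{Con}$. Both contain $\mathsf{Smooth}$, by Lemma 4 and (F4). Once dimensions are fixed, $\nabla$ is definable coordinatewise from $D$, and the other constants are smooth primitives. Normalize the program by the first part of Lemma 5, treating the primitives as variables. All heads are then first-order, so the result contains no abstraction. It is a composite of partial derivatives of smooth functions, with the same value in both models.

Finally, nets are computable, and isomorphism of finite nets is decidable. ∎

**Proof of Corollary C.**

*Part 1.* $\mathsf{Smooth}$ satisfies (S) by symmetry of second derivatives. For the converse, translate the equation componentwise into $\Lambda$. Sorts become self-dual vector types, and function symbols become first-order variables.

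If the nets differ, Proposition 7 interprets the function symbols by polynomials that refute the equation in $\mathsf{Smooth}$. Otherwise the equation holds in all isomix models. By Theorem B(2), it then holds in the free CRDC satisfying (S) on the given symbols. So it is derivable.

*Part 2.* With no constants and only vector base types, the net of a normal term is its syntax tree. The only identifications are renaming, collecting summands and permuting directions. These are valid in all differential λ-categories. Different nets are separated in $\mathsf{Con}$ by Proposition 7.

*Part 3.* We translate morphisms effectively into $\Lambda$. Consider types built from atoms and $\mathsf K$ by finite products, $\Rightarrow$ and $\multimap$. Write $A^*=A\multimap\mathsf K$. Let $|A|$ be the result of replacing each $\multimap$ by $\Rightarrow$.

Define linear maps $i_A:A\to|A|$ and $p_A:|A|\to A$ with $p_Ai_A=\mathrm{id}$. They are identities on base types and componentwise on products. For both kinds of function type, put $i(h)=i_Bhp_A$. Put
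$$p_{A\Rightarrow B}(h)=p_Bhi_A,\qquad p_{A\multimap B}(h)=\lambda a.\,D(p_Bhi_A)(0,a).$$

Call a map $f$ *definable* if $ifp$ is denoted by one term of $\Lambda$ in all isomix models. Induction on types shows that identities are definable. The formulas show that definability is preserved by composition, tupling, linear combinations, $D$, and both kinds of abstraction and application.

The inverse $C_A:A^{**}\to A$ of the canonical map is definable by induction:
$$C_{\mathsf K}\phi=\phi(\lambda a.a),\qquad C_\iota\phi=\nabla\big(\lambda w.\,\phi(\lambda a.\langle a,w\rangle)\big),$$
$$C_{A\Rightarrow B}\,\phi=\lambda a.\,C_B\big(\lambda l.\,\phi(\lambda h.\,l(ha))\big).$$
The last formula also serves for $\multimap$, and products are treated componentwise. Scalar multiplication is $c\cdot a=C_A(\lambda l.\,\langle c,la\rangle)$.

Identify $!A$ with $(A\Rightarrow\mathsf K)^*$ and $A\otimes B$ with $(A\multimap B^*)^*$. Then $\delta a=\lambda h.\,ha$ and $a\otimes b=\lambda h.\,hab$. The extension of $f$ along $\delta$ is
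$$\bar f(c,u)=C\big(\lambda l.\,u(\lambda a.\,l(f(c,a)))\big).$$
The same formula with two abstracted variables gives extension along $\otimes$. By (F2), these operations generate all the structure of an isomix model. Hence every morphism built from that structure is definable.

Since $f=g$ if and only if $ifp=igp$, Theorem A applies. In all three parts, comparing nets is a decision procedure. ∎

## 8. Sharpness

**Proof of Theorem D(1).** Take the category of real polynomial maps $\mathbb R^n\to\mathbb R^m$ that vanish at zero, modulo terms of degree at least three. Define
$$R'f(a,b)=J_f(-a)^Tb.$$
This preserves total degree, so it is well defined. RD.1–4 are immediate.

For RD.5, the ordinary chain rule gives
$$R'(gf)(a,c)=J_f(-a)^T\,J_g(f(-a))^Tc.$$
The axiom requires the same expression with $-f(a)$ in place of $f(-a)$. These differ by quadratic terms. After multiplication by $c$, the discrepancy has degree at least three and vanishes.

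The forward derivative induced by $R'$ applies the sign change twice, so it is the usual $Df(a,v)=J_f(a)v$. In terms of this derivative, RD.6 says that $R'f(a,b)$ is linear in $b$. RD.7 says that second derivatives are symmetric. Both hold.

For $f(a)=a^2$, we have $Df(a,v)=2av$ and $R'f(a,b)=-2ab$. The two sides of (S) are therefore $-2vb$ and $2vb$. ∎

**Proof of Theorem D(2).** Suppose such a full embedding exists, and put $H=(\mathbb R\Rightarrow\mathbb R)$.

For $h:H$, let $G(h,-):H\to\mathbb R$ be the transpose of the linear map $r\mapsto\lambda x.\,h(x)r$. For $a:\mathbb R$, let $\kappa(a,-):\mathbb R\to H$ be the transpose of evaluation at $a$.

The composite of the two original linear maps is multiplication by $h(a)$. Multiplication by a scalar is its own transpose in $\mathsf{Smooth}$, and transposition commutes with substitution. Hence
$$G(h,\kappa(a,c))=h(a)c.\tag{6}$$
By fullness and linearity, $\kappa(a,c)(x)=c\,\kappa_a(x)$ for smooth functions $\kappa_a$.

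For $n\geq1$, choose bump functions $\chi_n$ with disjoint supports in $(0,2)$ and $\chi_n(1/n)=1$. Choose a bump function $\varphi$ with $\varphi(0)=1$. Put
$$g_s(x)=\sum_n\varepsilon_n\chi_n(s)\kappa_n(x),\qquad h_s(x)=\sum_n\varepsilon_n^{-1}\chi_n(s)\varphi(x-n).$$
Take $\varepsilon_n>0$ so small that the derivatives of order at most $n$ of the $n$-th summand of $g$ are bounded by $2^{-n}$ on $[-n,n]^2$. Then $g$ is smooth in $(s,x)$. So is $h$, since its sum is locally finite.

By fullness, $s\mapsto G(h_s,g_s)$ is a smooth real function. By (6), it equals $1$ at every $s=1/n$. It equals $0$ at $s=0$, because $g_0=0$. This contradicts continuity.

Finally, the coKleisli category of a monoidal reverse differential category with Seely isomorphisms is a CRDC [5], and is a differential λ-category by (F2). ∎

The last argument uses fullness. I do not know whether $\mathsf{Smooth}$ has a merely faithful embedding in a Cartesian closed CRDC.
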